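\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}[section]

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Poly}{\mathtt{Poly}}

\title{\textbf{A Single Exchange Suffices:\\
Greedy Maximization and the Supermodular Degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many packing and allocation problems ask for a feasible set that maximizes a
monotone set function. Such problems are hopelessly hard in general, but they
can be approximated when every element complements only a few others. Feldman
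and Izsak [APPROX 2014] proved that if the function has \textsf{supermodular
degree} $d$ and the constraint is a $k$-\textsf{extendible system}, then a
greedy algorithm achieves a ratio of $1/(k(d+1)+1)$. Their proof transforms an
optimal solution into the greedy one through a sequence of hybrid solutions,
exchanging a whole batch of elements at each step.

In this work, we give a simpler proof, with the same algorithm, ratio and time
complexity. We show that the greedy solution becomes \emph{exactly} optimal once
its elements receive bonuses totalling at most $k(d+1)$ times its value. This
takes one exchange, which inserts one element. Neither hybrid solutions nor a
batch exchange lemma are needed. The same argument gives their bound for the
dependency degree. Finally, we observe that the theorem has no analogue for
$k$-systems, even when $k=2$ and $d=1$, unless $\mathcal{P}=\mathcal{NP}$.
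\end{abstract}

\section{Introduction}

A set function gives a value to each subset of a finite ground set, and it is
monotone if enlarging a set never lowers its value. Maximizing such a function
under a constraint is a common form of coverage, packing and welfare problems.
Most positive results assume that the function is submodular, meaning that no
element can make another element more valuable. To quantify violations of this
assumption, Feige and Izsak~\cite{FI13} defined the \textsf{supermodular
degree}, which bounds the number of elements that can make any given element
more valuable.

Feldman and Izsak~\cite{FI14} obtained a $1/(k(d+1)+1)$-approximation for
monotone functions of supermodular degree $d$ over $k$-extendible systems. Their
algorithm is greedy, and adds up to $d+1$ elements in each iteration. Its
analysis follows these batches. It recursively defines one hybrid solution per
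iteration, proves by induction and a cardinality count that a hybrid can absorb
a batch while losing at most $k(d+1)$ elements, bounds the value lost between
consecutive hybrids, and sums the losses.

In this work, we show that the analysis never has to exchange a batch. The
apparent reason for doing so is that an element may be worthless without the
rest of its batch. We get around this by giving \emph{each} element a bonus of
$k$ times the gain of its \emph{whole} batch. Then the textbook argument for the
matroid greedy algorithm applies. Take a solution that is optimal with the
bonuses and agrees with the greedy solution as much as possible, and insert into
it the first greedy element that it misses. The bonus of this element pays for
everything it displaces, which is a contradiction. Hence the greedy solution is
itself optimal with the bonuses, and the ratio follows by adding them up. The
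complete proof is in Section~\ref{ssc:algorithm}, and it uses only the
definitions.

\subsection{Related work}

The ratio $1/(k+1)$ for submodular functions goes back to Fisher, Nemhauser and
Wolsey~\cite{FNW78}; see Calinescu et al.~\cite{CCPV11} for a proof covering all
$k$-systems. Mestre~\cite{M06} introduced $k$-extendible systems and analyzed
the greedy algorithm on them for linear functions. Chen, Teng and
Zhang~\cite{CTZ19} extended the results on cardinality constraints and welfare
maximization from the supermodular degree to a smaller measure, the supermodular
width. For general $k$ and $d$, the only earlier proof known to us is the
original one~\cite{FI14}. We keep its algorithm and its estimate of a single
marginal contribution, which is reproved below as Lemma~\ref{le:marginal}.

The closest work in technique concerns stability under perturbations.
Chatziafratis, Roughgarden and Vondr\'ak~\cite{CRV17} add bonuses to the greedy
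elements in order to show that the greedy algorithm solves stable instances over
$k$-extendible systems. For $d=0$, our bonus is essentially theirs. For linear
functions they use one exchange at the first disagreement with the optimum, and
Angelidakis et al.~\cite[Theorem~C.1]{AABCD19} show that the greedy solution is
optimal once its weights are multiplied by $k$. For submodular functions,
however, the proof in~\cite{CRV17} builds a chain of hybrids, and ends with
inequalities that require submodularity. Choosing an optimum that agrees most
with the greedy solution is a classical device for spanning trees and matroids
(see~\cite[Chapter~40]{S03} for the matroid greedy algorithm). Our contribution
is to combine this device with bonuses set by whole batches, so that one
exchange handles an arbitrary monotone function.

\section{Preliminaries}

Throughout, $\cN$ is a ground set of size $n$, and
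$f:2^{\cN}\to\mathbb{R}_{\ge 0}$ is monotone. We abbreviate $X\cup\{u\}$ to
$X+u$, and write $f(u\mid X)=f(X+u)-f(X)$ for the \textsf{marginal contribution}
of $u$ to $X$.

\subsection{Independence systems}

An \textsf{independence system} $(\cN,\cI)$ is given by a non-empty family
$\cI\subseteq 2^{\cN}$ that is closed under taking subsets. The members of $\cI$
are called \textsf{independent}, and $OPT$ denotes one of maximum value. A
\textsf{base of} $Z\subseteq\cN$ is an inclusion-wise maximal independent subset
of $Z$. A base of $\cN$ is just called a \textsf{base}. Let $k\ge1$ be an
integer.

\begin{definition}[$k$-extendible~\cite{M06}]\label{def:extendible}
The system $(\cN,\cI)$ is $k$-\textsf{extendible} if the following holds.
Whenever $T\subseteq B\in\cI$, $u\notin T$ and $T+u\in\cI$, some
$Y\subseteq B\setminus T$ with $|Y|\le k$ satisfies $(B\setminus Y)+u\in\cI$.
\end{definition}

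\begin{definition}[$k$-system]
The system $(\cN,\cI)$ is a $k$-\textsf{system} if $|B_1|\le k|B_2|$ whenever
$B_1$ and $B_2$ are bases of the same set $Z\subseteq\cN$.
\end{definition}

\subsection{Degrees of dependency}

\begin{definition}[Supermodular and dependency degrees~\cite{FI13}]
\label{def:degree}
For $u\in\cN$, let
\begin{align*}
\cD^+(u)&=\{v\ne u : f(u\mid X+v)>f(u\mid X)\text{ for some }X\subseteq\cN\}
\enspace,\\
\cD(u)&=\{v\ne u : f(u\mid X+v)\ne f(u\mid X)\text{ for some }X\subseteq\cN\}
\enspace.
\end{align*}
The \textsf{supermodular degree} of $f$ is $\cD^+_f=\max_u|\cD^+(u)|$, and its
\textsf{dependency degree} is $\cD_f=\max_u|\cD(u)|$.
\end{definition}

\subsection{Representing the input}

We work in the oracle model of~\cite{FI14}. An algorithm may ask for the value
$f(X)$ of a set, for whether a set is independent, and for the set $\cD^+(u)$ of
an element. In Theorem~\ref{th:dependency} the last query returns $\cD(u)$
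instead.

\subsection{Our results}

Our main result is a short proof of the main theorem of Feldman and Izsak.

\begin{theorem}[Feldman and Izsak~\cite{FI14}]\label{th:main}
Given a non-negative monotone set function $f$ and a $k$-extendible system, one
can find in time $\Poly(n,2^{\cD^+_f})$ an independent set of value at least
$f(OPT)/(k(\cD^+_f+1)+1)$.
\end{theorem}

A small adjustment of the bonuses yields their second theorem as well
(Appendix~\ref{ap:dependency}).

\begin{theorem}[Feldman and Izsak~\cite{FI14}]\label{th:dependency}
Given a non-negative monotone set function $f$ and a $k$-extendible system, one
can find in time $\Poly(n,2^{\cD_f})$ an independent set of value at least
$f(OPT)/(k(\cD_f+1))$.
\end{theorem}

For submodular functions one can avoid exchanges altogether and only compare
sizes of bases, which is why that case extends to $k$-systems. The corresponding
extension of Theorem~\ref{th:main} was raised as a research direction
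in~\cite{FI14}. An elementary reduction rules it out.

\begin{theorem}\label{th:hardness}
For every constant $\varepsilon\in(0,1)$, it is $\mathcal{NP}$-hard to obtain an
approximation ratio of $1/n^{1-\varepsilon}$ for maximizing a non-negative
monotone set function $f$ over a $2$-system, even if $\cD^+_f=\cD_f=1$.
\end{theorem}

\section{\texorpdfstring{$k$}{k}-Extendible system}

\subsection{Algorithm and analysis (Proof of Theorem~\ref{th:main})}
\label{ssc:algorithm}

Let $d=\cD^+_f$. Algorithm~\ref{alg:greedy} is the greedy algorithm
of~\cite{FI14}. Ties are broken arbitrarily.

\begin{algorithm}[H]
\caption{\textsf{Greedy}$(f,\cI)$}\label{alg:greedy}
$S_0\leftarrow\varnothing$, $i\leftarrow0$.\\
\While{$S_i$ is not a base}{
  $i\leftarrow i+1$.\\
  Call a set a \textsf{candidate} if it is independent and equals
  $(S_{i-1}\cup D)+u$ for some $u\notin S_{i-1}$ and $D\subseteq\cD^+(u)$.\\
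  Let $S_i$ be a candidate of maximum value.
}
Return $S=S_i$.
\end{algorithm}

\begin{observation}\label{ob:time}
Every iteration has a candidate with $D=\varnothing$, examines at most $n2^d$
sets, and adds between $1$ and $d+1$ elements. Thus, the algorithm returns a
base in time $\Poly(n,2^d)$.
\end{observation}

Let $g_i=f(S_i)-f(S_{i-1})\ge0$ be the gain of iteration $i$. This gain bounds
every marginal contribution that is still attainable when the iteration starts.

\begin{lemma}\label{le:marginal}
If $S_{i-1}\subseteq X$, $v\notin X$ and $X+v\in\cI$, then $f(v\mid X)\le g_i$.
\end{lemma}
\begin{proof}
Let $C=S_{i-1}\cup(X\cap\cD^+(v))$. The elements of $X\setminus C$ lie outside
$\cD^+(v)$, so adding them to $C$ one by one never raises the marginal
contribution of $v$. Moreover, $C+v\subseteq X+v$ is a candidate in iteration
$i$, and $C\supseteq S_{i-1}$. Hence,
\[
f(v\mid X)\le f(C+v)-f(C)\le f(S_i)-f(S_{i-1})\enspace.\qedhere
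\]
\end{proof}

Give every element $u$ added in iteration $i$ the \textsf{bonus} $b(u)=kg_i$.
Set $b(u)=0$ for $u\notin S$, and write $b(X)=\sum_{u\in X}b(u)$.

\begin{lemma}\label{le:optimal}
The output $S$ maximizes $f+b$ over $\cI$.
\end{lemma}
\begin{proof}
Among the maximizers, choose $B$ with $|B\cap S|$ largest. If $S\subseteq B$,
then $B=S$ because $S$ is a base. Otherwise, let $i$ be the first iteration that
adds an element $u\notin B$, so that $S_{i-1}\subseteq B$. The set
$(B\cap S)+u\subseteq S$ is independent. Therefore,
Definition~\ref{def:extendible} with $T=B\cap S$ gives a set
$Y\subseteq B\setminus S$ such that $|Y|\le k$ and
$B'=(B\setminus Y)+u\in\cI$.

Delete the elements of $Y$ from $B$ one by one. The set stays independent and
keeps containing $S_{i-1}$, so each deletion lowers $f$ by at most $g_i$, by
Lemma~\ref{le:marginal}. The deletions do not change $b$. Now add $u$. This
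raises $b$ by $kg_i$ and does not lower $f$. Thus, $B'$ is also a maximizer, and
$|B'\cap S|>|B\cap S|$, a contradiction.
\end{proof}

\begin{corollary}\label{co:ratio}
$f(OPT)\le(k(d+1)+1)\cdot f(S)$.
\end{corollary}
\begin{proof}
Each iteration adds at most $d+1$ elements, and
$\sum_i g_i=f(S)-f(\varnothing)\le f(S)$. Since $b\ge0$, Lemma~\ref{le:optimal}
gives
\[
f(OPT)\le f(S)+b(S)\le f(S)+k(d+1)\cdot f(S)\enspace.\qedhere
\]
\end{proof}

Together with Observation~\ref{ob:time}, this proves Theorem~\ref{th:main}. The
ratio is tight for Algorithm~\ref{alg:greedy}, by an example in~\cite{FI14}.

\subsubsection{A remark on the supermodular width}

By~\cite[Theorem~1]{CTZ19}, $f$ has supermodular width at most $d$ exactly when,
for all $A\subseteq X$ and $v\notin X$, some $D\subseteq X$ with $|D|\le d$
satisfies $f(v\mid X)\le f(v\mid A\cup D)$. Given such a bound $d$, let
Algorithm~\ref{alg:greedy} try all sets $D$ of size at most $d$. In the proof of
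Lemma~\ref{le:marginal}, use this property with $A=S_{i-1}$ and take
$C=A\cup D$. Lemma~\ref{le:optimal} and Corollary~\ref{co:ratio} are unchanged.
Hence, the ratio $1/(k(d+1)+1)$ holds for supermodular width $d$ too, in time
$n^{d+O(1)}$.

\subsection{Hardness without extendibility (Proof of Theorem~\ref{th:hardness})}

We reduce from the problem of finding a largest stable set in a graph, that is,
a largest set of pairwise non-adjacent vertices.

\begin{theorem}[Zuckerman~\cite{Z07}]\label{th:zuckerman}
For every constant $\delta\in(0,1)$, it is $\mathcal{NP}$-hard to approximate
the largest clique (equivalently, the largest stable set) of an $m$-vertex graph
with a ratio of $1/m^{1-\delta}$.
\end{theorem}

Since $(2m)^{1-\varepsilon}\le m^{1-\varepsilon/2}$ for all large $m$, the next
lemma implies Theorem~\ref{th:hardness}.

\begin{lemma}
The stable set problem on $m$ vertices reduces, preserving the values of
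solutions, to maximizing a non-negative monotone function $f$ with
$\cD^+_f=\cD_f=1$ over a $2$-system on $2m$ elements.
\end{lemma}
\begin{proof}
Let $\cN$ consist of two copies of each vertex. For $X\subseteq\cN$, let $P(X)$
be the set of vertices with both copies in $X$. Define $f(X)=|P(X)|$, and call
$X$ independent if $P(X)$ is stable. Then $f$ is monotone, $\cI$ is closed under
taking subsets, and $\cD^+(u)=\cD(u)$ consists of the other copy of the vertex
of $u$. All the oracles run in polynomial time. An independent set $X$ gives a
stable set of size $f(X)$, and doubling a stable set gives an independent set
whose value is its size.

Suppose that $Z\subseteq\cN$ contains copies of exactly $q$ vertices. Adding the
first copy of a vertex to a set $X$ does not change $P(X)$. Thus, every base of
$Z$ contains a copy of each of these $q$ vertices, and its size is between $q$
and $2q$. Hence, $(\cN,\cI)$ is a $2$-system.
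\end{proof}

\section{Future research}

Two questions seem natural. First, Feldman and Ward~\cite{FW26} recently
improved on the greedy ratio by a constant factor for submodular functions over
the intersection of $k$ matroids. Is a similar improvement possible for bounded
supermodular degree? Second, both lemmas of Section~\ref{ssc:algorithm} rely on
monotonicity. It would be interesting to find a bonus argument for non-monotone
functions, a case already proposed for study in~\cite{FI14}.

\appendix

\section{Proof of Theorem~\ref{th:dependency}}\label{ap:dependency}

Let $d=\cD_f$. Following~\cite{FI14}, we change the selection rule of
Algorithm~\ref{alg:greedy}. Iteration $i$ picks $u_i\notin S_{i-1}$ and
$D_i\subseteq\cD(u_i)$ so as to maximize
\[
g_i=f(u_i\mid S_{i-1}\cup D_i)
\qquad\text{subject to}\qquad
S_i=(S_{i-1}\cup D_i)+u_i\in\cI\enspace.
\]
Observation~\ref{ob:time} still holds, and $0\le g_i\le f(S_i)-f(S_{i-1})$ by
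monotonicity. Lemma~\ref{le:marginal} holds too. Indeed, the pair
$(v,X\cap\cD(v))$ is available in iteration $i$, and so
\[
f(v\mid X)=f\bigl(v\mid S_{i-1}\cup(X\cap\cD(v))\bigr)\le g_i\enspace.
\]

Call iteration $i$ \textsf{full} if it adds $d+1$ elements, which forces
$D_i=\cD(u_i)$. Define the bonuses as before, except that $b(u_i)=(k-1)g_i$ when
iteration $i$ is full.

\begin{lemma}\label{le:optimal_dependency}
With these bonuses, the output $S$ maximizes $f+b$ over $\cI$.
\end{lemma}
\begin{proof}
Repeat the proof of Lemma~\ref{le:optimal}, choosing $u\in S_i\setminus B$
different from $u_i$ if possible. The only new case is that iteration $i$ is
full and $S_i\setminus B=\{u_i\}$. Then $B\setminus Y$ omits $u_i$ and contains
$S_{i-1}\cup D_i$, which in turn contains all of $\cD(u_i)$. Therefore,
$f(u_i\mid B\setminus Y)=f(u_i\mid S_{i-1}\cup D_i)=g_i$. Adding $u_i$ thus
raises $f+b$ by $g_i+(k-1)g_i=kg_i$, and the same contradiction follows.
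\end{proof}

\begin{corollary}
$f(OPT)\le k(d+1)\cdot f(S)$.
\end{corollary}
\begin{proof}
The bonuses of a full iteration total $(k(d+1)-1)g_i$. Those of any other
iteration total at most $kdg_i$, which is no larger. Since $b\ge0$ and
$\sum_i g_i\le f(S)$, Lemma~\ref{le:optimal_dependency} gives
$f(OPT)\le f(S)+b(S)\le k(d+1)\cdot f(S)$.
\end{proof}

\end{document}
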